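\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\re{{\rm e}}
\newcommand\rd{\mathrm{d}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\E{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\cF{{\mathcal F}}
\newcommand\BV{\operatorname{BV}}
\newcommand\dimH{\dim_{\mathrm H}}
\newcommand\dimB{\overline{\dim}_{\mathrm B}}
\newcommand\tr{\operatorname{tr}}
\newcommand\osc{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hausdorff dimension for Airy and KdV]{Jumps and fractals: the Hausdorff dimension of the Talbot effect for the Airy and Korteweg--de Vries equations}
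\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hausdorff dimension of the profiles that dispersive equations produce from discontinuous data. We consider the Airy equation with Dirichlet-type boundary conditions, the periodic Korteweg--de Vries equation, and periodic linear equations with an odd convex dispersion relation of any order greater than one. We prove that, for almost every step function with at least five jumps, the graph of the solution has Hausdorff dimension $3/2$ at almost every time. For every datum of bounded variation with a jump, the dimension lies between $1.244$ and $3/2$. The proof uses no self-similarity or modular structure. It derives an anti-concentration estimate from fourth moments, by means of a likelihood-ratio martingale.
\end{abstract}

\maketitle

\section{Introduction}

A dispersive equation on a bounded interval can treat a discontinuous initial profile in two very different ways. At rational times the discontinuities reappear, which is called {\em revival}. At almost every time the solution is instead continuous and its graph is a fractal, which is called {\em fractalisation}. For the Schr\"odinger equation, Berry and Klein \cite{Be,BK} predicted that this graph has dimension $3/2$. The same dichotomy occurs for the Airy equation \cite{Os,Ol} and for the Korteweg--de Vries (KdV) equation \cite{ET,CO}.

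Boulton, Farmakis, Pelloni and Smith \cite{BFPS} showed that, under Dirichlet-type boundary conditions, the Airy equation revives jumps as a mixture of jumps and logarithmic cusps. Their computations suggest fractalisation at other times. This is the side of the dichotomy that we examine here.

The published results on the dimension of these graphs concern {\em box-counting}. Rodnianski \cite{Ro} obtained upper box dimension $3/2$ for the Schr\"odinger equation, and the same value has been found for the linear and nonlinear Benjamin--Ono equations \cite{BMP,Ch}. For the periodic Airy and KdV equations, Chousionis, Erdo\u{g}an and Tzirakis \cite{CET} placed it in $[\frac54,\frac74]$. Erdo\u{g}an and Shakan \cite{ES} raised the lower bound to $\frac32$.

Box-counting records only the size of the oscillations of a function. The {\em Hausdorff dimension} also depends on how the values are distributed within each oscillation, and it can be strictly smaller \cite{PU}. For Weierstrass-type functions it has been computed by using independent random phases \cite{Hu} or an exact scaling relation between the terms of the series \cite{Sh,Li}. Fourier series with cubic phases have neither feature, and they lack the modular transformation available for quadratic phases. To our knowledge, no lower bound above the trivial value $1$ has appeared for the Airy or KdV evolution of any step function.

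\smallskip

We consider three models, all with real-valued data. The first is the problem of \cite{BFPS},
\begin{equation}\label{A}\tag{A}
\begin{aligned}
&u_t+u_{xxx}=0, && x\in(0,1),\ t\in\R,\\
&u(0,t)=u(1,t)=0,\quad u_x(1,t)=u_x(0,t), && t\in\R,\\
&u(x,0)=u_0(x), && x\in(0,1).
\end{aligned}
\end{equation}
The second is the KdV equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{K}\tag{K}
u_t+u_{xxx}+2uu_x=0,\qquad u(\cdot,0)=u_0.
\end{equation}
The third is the linear equation on $\T$ with an odd dispersion relation $\omega$,
\begin{equation}\label{L}\tag{L}
\partial_t\widehat u(n,t)=i\omega(n)\widehat u(n,t),\qquad u(\cdot,0)=u_0.
\end{equation}

The results are stated in Section~\ref{sec2}. For all three models, and at almost every time, they give the following.
\begin{enumerate}[a)]
\item Fix five or more jump positions. For almost every step function with these jumps, the graph has Hausdorff dimension exactly $3/2$ over every interval.
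\item For every datum of bounded variation with a jump, the Hausdorff dimension is at least $1+3/(6+2\pi)>1.244$.
\end{enumerate}
We do not obtain the value $3/2$ for every individual datum. For the square wave, in particular, only b) applies.

\smallskip

The main task is to show that few points can share nearly the same value of the solution. We choose a point at random and approach it by Gaussian steps of geometrically decreasing size. An observer who knows the value of the solution at the final point can bet on each step, predicting a move uphill when that value exceeds the local mean. The observer's gain is governed by moments of order at most four, which we can compute. Since the game is fair for any value fixed in advance, a steady gain forces the set of points with that value to be small.

Several ingredients are borrowed. Adding up a gain from each scale is the principle of the local entropy averages of Hochman and Shmerkin \cite{HS}. The Gaussian steps resemble Eldan's stochastic localisation \cite{El}, and the choice of bet is the one behind the Cram\'er--Rao inequality. Exponential martingales are used in a similar way in \cite{CWW}. The average over the heights of the steps is Kaufman's projection argument \cite{Ka}, which was applied in \cite{ABK} to perturbations by a bi-H\"older map. Here the perturbations are dictated by the equation, and Proposition~\ref{frostman} takes the place of the bi-H\"older property.

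\section{Statement of results}\label{sec2}

We write $\Gamma_I(f)$ for the graph of $f$ over $I$, where $I$ always denotes a compact interval of positive length. The constants that govern our bounds are
\[
\gamma_m=\frac{3m}{6+\pi(m+1)}.
\]
They increase with $m$, and
\[
\gamma_1=0.244\ldots,\quad \gamma_2=0.388\ldots,\quad \gamma_3=0.484\ldots,\quad \gamma_4=0.552\ldots>\tfrac12 .
\]
The {\em jump function} of $f\in\BV$ is $Jf(y)=f(y^+)-f(y^-)$.

\subsection*{The Airy equation on an interval}
Functions on $(0,1)$ are extended by zero when $Jf$ is computed. Thus a nonzero boundary value counts as a jump.

\begin{theorem}\label{thmA}
Let $u_0\in\BV([0,1])$ be real-valued.
\begin{enumerate}[(a)]
\item Suppose that $Ju_0\not\equiv0$. For almost every $t$, the solution of \eqref{A} is continuous on $(0,1)$ and, for every $I\subset(0,1)$,
\[
1+\gamma_1\le\dimH\Gamma_I(u(\cdot,t))\le\dimB\Gamma_I(u(\cdot,t))\le\tfrac32 .
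\]
\item Let $f_1,\dots,f_m\in\BV([0,1])$ be real-valued, with $Jf_1,\dots,Jf_m$ linearly independent. Let $u^c$ be the solution with datum $u_0+\sum c_if_i$. For almost every $(c,t)\in\R^m\times\R$, it is continuous on $(0,1)$ and, for every $I\subset(0,1)$,
\[
1+\min\{\gamma_m,\tfrac12\}\le\dimH\Gamma_I(u^c(\cdot,t))\le\dimB\Gamma_I(u^c(\cdot,t))\le\tfrac32 .
\]
In particular, both dimensions equal $\frac32$ if $m\ge4$.
\end{enumerate}
\end{theorem}

Take any partition of $(0,1)$ into at least four intervals, and let the $f_i$ be their indicator functions. Then (b) gives dimension $3/2$ for almost every choice of the heights. No arithmetic condition is imposed on the partition, and the background $u_0$ is arbitrary.

\subsection*{The periodic problems}
For \eqref{L} we make the following assumption.
\begin{enumerate}
\item[(H)] The function $\omega:\Z\to\R$ is odd. There are $\alpha>1$, $\xi_0>0$ and $\Omega\in C^2[\xi_0,\infty)$ such that $\omega(n)=\Omega(n)$ for $n\ge\xi_0$ and $\Omega''(\xi)\asymp\xi^{\alpha-2}$.
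\end{enumerate}
Up to reversing time, this covers all odd polynomials of degree at least three. It also covers $\operatorname{sgn}(n)|n|^\alpha$ and the unidirectional gravity--capillary relation $\operatorname{sgn}(n)\sqrt{(|n|+|n|^3)\tanh|n|}$. By the solution of \eqref{K} we mean the global $L^2$ solution of Bourgain \cite{Bo}.

\begin{theorem}\label{thmK}
Both parts of Theorem~\ref{thmA} hold for the KdV equation \eqref{K}, and for \eqref{L} under \textup{(H)}, with $\T$ in place of $(0,1)$ and $[0,1]$.
\end{theorem}

The jumps of a step function on $\T$ add up to zero. Hence five jump positions provide the four parameters needed for the value $3/2$.

\subsection*{The underlying series}
Both theorems follow from a statement about vector-valued Fourier series. Put
\[
e_n(x,t)=\re^{i(nx+\omega(n)t)},\qquad\text{so that}\quad e_{-n}=\overline{e_n}.
\]

\begin{theorem}\label{thmZ}
Assume \textup{(H)}. Let $Z=\sum_{n\ne0}a_ne_n$, where $a_n\in\C^m$, $a_{-n}=\overline{a_n}$ and $|a_n|\lesssim1/|n|$. Suppose that the limit
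\begin{equation}\label{cesaro}
M=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nn^2a_na_n^*
\end{equation}
exists, and that the real symmetric matrix $\Re M$ is positive definite. Let $Z_0$ be any real scalar series in the $e_n$ with coefficients $O(1/|n|)$. Then, for almost every $(c,t)\in\R^m\times\R$, the function $F_c=Z_0(\cdot,t)+c\cdot Z(\cdot,t)$ is continuous and, for every $I$,
\[
1+\min\{\gamma_m,\tfrac12\}\le\dimH\Gamma_I(F_c)\le\dimB\Gamma_I(F_c)\le\tfrac32 .
\]
\end{theorem}

We prove Theorem~\ref{thmZ} in Section~\ref{sec3} and deduce the other two in Section~\ref{sec4}. Section~\ref{sec5} describes what remains open. Appendix~\ref{apa} collects notation and standard facts, and Appendix~\ref{apb} evaluates the integrals that produce $\gamma_m$.

\section{Proof of Theorem~\ref{thmZ}}\label{sec3}

We begin with two normalisations. After an invertible real linear change of $Z$ and $c$, we may assume that
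\begin{equation}\label{normal}
M=\frac1{2\pi}(\mathrm{Id}+i\Xi),\qquad \Xi\text{ real and antisymmetric}.
\end{equation}
Next, extend $\Omega''$ to $(0,\xi_0)$ as $\Omega''(\xi_0)(\xi/\xi_0)^{\alpha-2}$, which is integrable at $0$. Integrate twice, subtract a constant so that $\Omega(0)=0$, and extend $\Omega$ as an odd function. Then $\Omega\in C^1(\R)$ and
\[
\Omega''(\xi)\asymp\xi^{\alpha-2}\ \ (\xi>0),\qquad |\Omega'(\xi)|\lesssim1+|\xi|^{\alpha-1},\qquad\omega(n)=\Omega(n)+O(1).
\]

The following lemma replaces the factorisation of a sum of four cubes.

\begin{lemma}\label{res}
If $\xi_1+\dots+\xi_4=0$ and $\Lambda=\max|\xi_i|>0$, then
\[
\Big|\sum_{i=1}^4\Omega(\xi_i)\Big|\gtrsim\Lambda^{\alpha-3}\,|\xi_1+\xi_2|\,|\xi_1+\xi_3|\,|\xi_2+\xi_3| .
\]
\end{lemma}
\begin{proof}
For $b\ge0$ and $p,q>0$,
\begin{align*}
\Delta(b,p,q)&:=\Omega(b+p+q)-\Omega(b+p)-\Omega(b+q)+\Omega(b)\\
&=\int_0^p\!\!\int_0^q\Omega''(b+y+z)\,\rd z\,\rd y\gtrsim pq\,(b+p+q)^{\alpha-2},
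\end{align*}
as one sees by keeping only $y\ge p/2$ and $z\ge q/2$. Also $\Delta=0$ if $pq=0$.

Both sides of the claim are unchanged by permutations and by a global change of sign. So assume that $\xi_1=\Lambda$. At most one of the other three numbers is then positive. If one is, the quadruple is $(b+p+q,\,b,\,-b-p,\,-b-q)$ up to order, with $b,p,q\ge0$. The sum equals $\Delta(b,p,q)$, and the three factors are $p$, $q$ and $\Lambda+b\le2\Lambda$.

If none is positive, the quadruple is $(\Lambda,-p,-q,-r)$ up to order, with $p\ge q\ge r\ge0$. The sum equals $\Delta(0,p,q+r)+\Delta(0,q,r)\gtrsim\Lambda^{\alpha-1}(q+r)$. One factor is $q+r$ and the other two are at most $\Lambda$.
\end{proof}

Call $(X',T')$ a {\em standard pair} if $X'$ is uniform on $\T$ and $T'$ is an independent centred Gaussian variable of variance at least $1$. Call $(n_1,\dots,n_4)$ {\em paired} if it splits into two pairs, each with sum zero. The next estimate is a variant of Zygmund's $L^4$ inequality \cite{Zy}.

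\begin{prop}\label{fourth}
There is $\eta>0$ with the following property. Let $\mathcal Q$ be a set of quadruples of integers with $0<|n_i|\le N$, and let $|b_{\mathbf n}|\le1$. At any standard pair,
\[
\Big|\E\sum_{\mathbf n\in\mathcal Q}b_{\mathbf n}\,e_{n_1}e_{n_2}e_{n_3}e_{n_4}\Big|\le\#\{\mathbf n\in\mathcal Q\text{ paired}\}+CN^{2-\eta}.
\]
\end{prop}
\begin{proof}
A term has expectation zero unless $\sum n_i=0$. In that case its expectation has modulus at most $\re^{-\tau^2/2}$, where $\tau=\sum\omega(n_i)$. An unpaired quadruple with sum zero is determined by the three nonzero integers
\[
p_1=n_1+n_2,\qquad p_2=n_1+n_3,\qquad p_3=n_2+n_3 .
\]
With $P=N^{\max\{3-\alpha,0\}}$, Lemma~\ref{res} gives $|\tau|\ge c|p_1p_2p_3|/P-C$. There are $O(kP\log^2(2kP))$ triples with $1\le|p_1p_2p_3|\le kP$. Summing over $k\geq1$, the unpaired terms contribute $O(P\log^2(2P))$. Since $\alpha>1$, this is $O(N^{2-\eta})$.
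\end{proof}

From now on $\|\cdot\|_p$ is the $L^p$ norm with respect to probability. Series are evaluated at a standard pair. There are $O(N^2)$ paired quadruples, so a series supported in $0<|n|\le N$ satisfies $\|f\|_4\lesssim N^{1/2}\max|f_n|$. We say that a scalar series $f=\sum_{n\neq0}f_ne_n$ is {\em $h$-admissible} if
\[
|f_n|\le h^{1/2}\min\{1,(h|n|)^{-1}\}.
\]
For such $f$ and for $K\ge1$, summation over dyadic blocks yields
\begin{equation}\label{adm}
\|f\|_4\lesssim1,\qquad\Big\|\sum_{|n|>K/h}f_ne_n\Big\|_4\lesssim K^{-1/2}.
\end{equation}
If $f$ has coefficients $O(1/|n|)$ and $\rho=|y|+|\tau|^{1/\alpha}$, the coefficients of $f(\cdot+y,\cdot+\tau)-f$ are $O(\min\{\rho,1/|n|\})$. Therefore
\begin{equation}\label{incr}
\|f(\cdot+y,\cdot+\tau)-f\|_4\lesssim\big(|y|+|\tau|^{1/\alpha}\big)^{1/2}.
\end{equation}

This already gives the upper bound, which is the elementary half of the theorem. Oscillations are averaged in a similar spirit in \cite{CC}.

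\begin{prop}\label{upper}
For almost every $t$, the functions $Z_0(\cdot,t)$ and $Z(\cdot,t)$ are continuous, and $\dimB\Gamma_I(F_c)\le\frac32$ for all $c$ and $I$.
\end{prop}
\begin{proof}
Let $f$ be $Z_0$ or a component of $Z$, and let $\frac14<s<\frac12$. By \eqref{incr} and Fubini's theorem, for almost every $t$,
\[
\int_\T\int_\T\frac{|f(x,t)-f(y,t)|^4}{|x-y|^{1+4s}}\,\rd x\,\rd y<\infty .
\]
By \eqref{morrey}, $f(\cdot,t)$ is continuous, and $\sum_i(\osc_{I_i}f)^4\lesssim\delta^{4s-1}$ for a partition of $\T$ into intervals $I_i$ of length $\delta$. H\"older's inequality gives $\sum_i\osc_{I_i}f\lesssim\delta^{s-1}$. So the graph of $F_c$ is covered by $O(\delta^{s-2})$ squares of side $\delta$. Now let $s\to\frac12$.
\end{proof}

\medskip

We turn to the lower bound, and first construct a random point in space-time. Fix $\lambda\in(0,1)$, to be chosen later, and put
\[
h_j=\lambda^j,\qquad\sigma=\sqrt{1-\lambda^2}.
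\]
Let $X_0$ be uniform on $\T$ and let $T_0,g_j,g_j'$ $(j\ge0)$ be standard Gaussian variables, all independent. Define
\[
X_{j+1}=X_j+\sigma h_jg_j,\qquad T_{j+1}=T_j+h_j^\alpha g_j',
\]
and denote the limits by $X$ and $T$. Every $(X_i,T_j)$ is a standard pair, and this remains true with $X$ or $T$ in place of either entry. We have
\[
X=X_j+h_js_j,\qquad s_j=\sigma\sum_{i\ge0}\lambda^ig_{j+i}.
\]
Here $s_j$ is standard Gaussian and $\E[g_j\,|\,s_j]=\sigma s_j$.

Let $\cF_j$ be generated by $X_0$, $T_0$ and the $g_i,g_i'$ with $i<j$. For $j\ge1$, write
\[
l_j=\lfloor\sqrt j\rfloor,\qquad L_j=\lambda^{-l_j},\qquad \E_j=\E[\,\cdot\,|\,\cF_{j-l_j}].
\]
For two series, put $[f,\tilde f]=\sum_nf_n\tilde f_{-n}$. The next proposition says that moments of order two and four are those of a Gaussian field, even after conditioning on the position at a somewhat coarser scale.

\begin{prop}\label{wick}
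There is $\kappa>0$ such that, for $h_j$-admissible series $f^1,\dots,f^4$ evaluated at $(X_j,T)$,
\begin{gather*}
\big\|\E_j(f^1f^2)-[f^1,f^2]\big\|_1\lesssim L_j^{-\kappa},\\
\big\|\E_j(f^1f^2f^3f^4)-[f^1,f^2][f^3,f^4]-[f^1,f^3][f^2,f^4]-[f^1,f^4][f^2,f^3]\big\|_1\lesssim L_j^{-\kappa}.
\end{gather*}
\end{prop}
\begin{proof}
By \eqref{adm} we may assume that $j$ is large. Set
\[
L=L_j,\qquad N=h_j^{-1},\qquad w=L^{-1/(4\alpha+12)},\qquad K=w^{-1/2}.
\]
Note that $N$ exceeds every fixed power of $L$, while $\log N\lesssim(\log L)^2$. We will show that all errors are $O(w^{1/4})$. The proof has three steps.

\underline{Step 1}: decomposition. By \eqref{adm} and H\"older's inequality, we may discard the frequencies $|n|>KN$ at a cost $O(K^{-1/2})=O(w^{1/4})$. The remaining coefficients have modulus at most $N^{-1/2}$.

Choose an odd integer $W\in[wN,2wN]$ and split $\Z$ into the bands $\{n:|n-pW|<W/2\}$, $p\in\Z$. Let $f_{(p)}$ be the part of $f$ in band $p$. Two frequencies $n,n'$ are {\em matched} if their band indices satisfy $|p+p'|\le3$. Matched frequencies have $|n+n'|\le4W$, and unmatched ones have $|n+n'|\ge3W$.

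For each of the three pairings $\pi$ of $\{1,2,3,4\}$, let $\chi_\pi(\mathbf n)$ indicate that both pairs are matched. Let $\chi_0$ indicate that all three $\chi_\pi$ vanish. Then
\[
1=\chi_0+\sum_\pi\chi_\pi-\chi_*,\qquad\chi_*=\max\Big\{\sum_\pi\chi_\pi-1,\,0\Big\}.
\]
We insert this identity into the expansion of $f^1f^2f^3f^4$.

\underline{Step 2}: the terms with $\chi_0=1$. Put $k=\sum n_i$ and $\tau=\sum\omega(n_i)$. The increments $X_j-X_{j-l_j}$ and $T-T_{j-l_j}$ are Gaussian, and they are independent of each other and of $\cF_{j-l_j}$. Their standard deviations are at least $\sigma L/N$ and $L/N^\alpha$. Hence
\begin{equation}\label{damp}
\big|\E_j\re^{i(kX_j+\tau T)}\big|\le\exp\Big(-\frac{\sigma^2L^2k^2}{2N^2}-\frac{L^2\tau^2}{2N^{2\alpha}}\Big).
\end{equation}
If $|k|>NL^{-1/2}$, this is at most $\re^{-cL}$.

Otherwise $|k|\le W$, and we apply Lemma~\ref{res} to $(n_1,n_2,n_3,n_4-k)$. Each pairing contains an unmatched pair, so the three factors in the lemma are at least $2W$. Also $W\le\Lambda\le2KN$. It follows that
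\begin{align*}
|\tau|&\ge c\Lambda^{\alpha-3}W^3-C|k|\Lambda^{\alpha-1}-C\ge\Lambda^{\alpha-1}N\big(cw^4-CL^{-1/2}\big)-C\\
&\gtrsim w^{\alpha+3}N^\alpha=L^{-1/4}N^\alpha,
\end{align*}
where we used $w^4\ge L^{-1/4}$. So \eqref{damp} is again at most $\re^{-cL}$. Altogether these terms contribute $O(K^4N^2\re^{-cL})=O(L^{-1})$.

\underline{Step 3}: the remaining terms. We estimate them in $L^1$ before applying the contraction $\E_j$. If $\chi_*\ne0$, two pairings are matched, so the four band indices have the same modulus up to $O(1)$. There are $O(K/w)$ such quadruples of bands. By Proposition~\ref{fourth},
\[
\|f^i_{(p)}\|_4^4\lesssim N^{-2}\big(W^2+(KN)^{2-\eta}\big)\lesssim w^2 .
\]
By H\"older's inequality, the $\chi_*$ terms contribute $O(Kw)=O(w^{1/2})$.

The $\chi_\pi$ terms for $\pi=\{12\,|\,34\}$ sum to $B^{12}B^{34}$, where $B^{12}$ is the matched part of $f^1f^2$. The difference $B^{12}-[f^1,f^2]$ is a sum over $O(KNW)$ pairs $(n_1,n_2)$ with $n_1+n_2\ne0$. In the expansion of its squared modulus, each such pair begins at most two paired quadruples. Proposition~\ref{fourth} gives
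\[
\big\|B^{12}-[f^1,f^2]\big\|_2^2\lesssim N^{-2}\big(KNW+(KN)^{2-\eta}\big)\lesssim w^{1/2}.
\]
The brackets are bounded, so $B^{12}B^{34}=[f^1,f^2][f^3,f^4]+O(w^{1/4})$ in $L^1$. The other two pairings are treated in the same way, and this proves the second estimate. The first follows from the last display and \eqref{damp}, because unmatched pairs have $|n_1+n_2|>NL^{-1/2}$.
\end{proof}

\medskip

We now define the bets described in the Introduction. Let
\[
Z_h=\sum_{n\ne0}\re^{-n^2h^2/2}a_ne_n
\]
be the Gaussian average of $Z$ in $x$ at scale $h$. The normalised slope and deviation at step $j$ are
\[
V_j=h_j^{1/2}\,\partial_xZ_{h_j}(X_j,T),\qquad U_j(s)=h_j^{-1/2}\big(Z(X_j+h_js,T)-Z_{h_j}(X_j,T)\big).
\]
The components of $V_j$ are $O(1)$ multiples of $h_j$-admissible series, and those of $U_j(s)$ are $O(1+|s|)$ multiples. Given $\theta>0$ and $z\in\R^m$, put
\[
\psi_j(z)=\theta h_j^{-1/2}\,V_j\cdot\big(z-Z_{h_j}(X_j,T)\big).
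\]
Let $R_j=\log(j+2)$, and let $\Psi_j(z)$ be the point of $[-R_j,R_j]$ nearest to $\psi_j(z)$. Finally, set
\[
S_j(z)=\Psi_j(z)g_j-\tfrac12\Psi_j(z)^2,\qquad S_j=S_j\big(Z(X,T)\big).
\]

For fixed $z$, the variable $\Psi_j(z)$ depends only on $(X_j,T)$, and $g_j$ is independent of $T,X_0,g_0,\dots,g_{j-1}$. Since $\E\,\re^{yg_j-y^2/2}=1$ for every real $y$, successive conditioning gives
\begin{equation}\label{fair}
\E\Big[\exp\sum_{i=j}^{k-1}S_i(z)\ \Big|\ T,X_j\Big]=1\qquad(k\ge j).
\end{equation}
In contrast, the same product grows exponentially when $z$ is the true value $Z(X,T)$.

\begin{prop}\label{growth}
Let $0<\gamma<\gamma_m$. One can choose $\lambda$ and $\theta$ so that, almost surely,
\[
\sum_{i=j}^{k-1}S_i\ge\gamma\log\frac{h_j}{h_k}-o(k)\qquad\text{as }k\to\infty,
\]
uniformly in $1\le j\le k$.
\end{prop}
\begin{proof}
We split the proof into three steps.

\underline{Step 1}: the conditional mean. Put
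\[
y_j=\psi_j(Z(X,T))=\theta\,V_j\cdot U_j(s_j),\qquad P_j=y_jg_j-\tfrac12y_j^2 .
\]
The pair $(g_j,s_j)$ is independent of $\cF_j$ and $T$ jointly. With $\varphi$ the standard Gaussian density, we therefore have
\[
\E_jP_j=\int_\R\Big(\theta\sigma s\,\E_j\big[V_j\cdot U_j(s)\big]-\frac{\theta^2}2\,\E_j\big[(V_j\cdot U_j(s))^2\big]\Big)\varphi(s)\,\rd s .
\]
By Proposition~\ref{wick}, this differs by $O(L_j^{-\kappa})$ in $L^1$ from the number $\mu_j$ obtained on replacing the conditional moments by brackets. Lemma~\ref{gauss} in Appendix~\ref{apb} shows that
\[
\liminf_{j\to\infty}\mu_j\ge\theta\sigma A-\frac{\theta^2}2Q,\qquad A=\frac m{2\sqrt\pi},\quad Q=\frac m{2\pi}+\frac{m(m+1)}{12}.
\]
Take $\theta=\sigma A/Q$. The right side becomes $\sigma^2A^2/(2Q)=\sigma^2\gamma_m/2$. As $\lambda\to1$ we have $\sigma^2/2\sim\log(1/\lambda)$. So we can fix $\lambda$ such that $\sigma^2\gamma_m/2>\gamma\log(1/\lambda)$.

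If $|g_j|\le R_j$, truncation does not move $y_j$ away from $g_j$, and hence $S_j\ge P_j$. Otherwise $P_j\le g_j^2/2$ and $S_j\ge-3g_j^2/2$. In both cases $S_j\ge P_j-2g_j^2\mathbf 1_{\{|g_j|>R_j\}}$. We conclude that
\begin{equation}\label{drift}
\E_jS_j\ge\gamma\log(1/\lambda)-r_j,\qquad r_j\ge0,\quad\sum_j\E r_j<\infty .
\end{equation}

\underline{Step 2}: approximation. Define $y_j'$ and $S_j'$ like $y_j$ and $S_j$, with $(X_{j+l_j},T_{j+l_j})$ in place of $(X,T)$. They are $\cF_{j+l_j}$-measurable. The series $Z$, $Z_h$ and $h\partial_xZ_h$ have coefficients $O(1/|n|)$, uniformly in $h$. Condition on the increments $X-X_{j+l_j}$ and $T-T_{j+l_j}$, which are independent of $\cF_{j+l_j}$, and apply \eqref{incr}. This shows that the replacement changes $V_j$ and $U_j(s_j)$ by
\[
O\big(h_j^{-1/2}h_{j+l_j}^{1/2}\big)=O\big(L_j^{-1/2}\big)
\]
in $L^4$. Together with \eqref{adm}, this gives $\|y_j-y_j'\|_2\lesssim L_j^{-1/2}$. Since $|S_j-S_j'|\le(|g_j|+R_j)|y_j-y_j'|$, we obtain
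\begin{equation}\label{approx}
\sum_j\|S_j-S_j'\|_1\lesssim\sum_jR_jL_j^{-1/2}<\infty .
\end{equation}

\underline{Step 3}: the law of large numbers. Let $D_j=S_j'-\E_jS_j'$. Then $|D_j|\lesssim R_j(|g_j|+R_j)$, and $D_i$ is orthogonal to $D_j$ whenever $i+l_i\le j-l_j$. Hence
\[
\E\Big(\sum_{1\le j<k}D_j\Big)^2\lesssim k^{3/2}R_k^4 .
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $\sum_{j<k}D_j=o(k)$ almost surely as $k$ runs through the cubes. The gaps between cubes are $O(k^{2/3})$, and almost surely $|D_j|\lesssim R_j^2$ for large $j$. So the same holds for all $k$.

By \eqref{drift} and \eqref{approx}, we have $S_j\ge\gamma\log(1/\lambda)+D_j-r_j'$, where $r_j'\geq0$ and $\sum r_j'<\infty$ almost surely. Summing this inequality proves the proposition.
\end{proof}

The comparison between \eqref{fair} and Proposition~\ref{growth} gives the central estimate of the paper.

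\begin{prop}\label{frostman}
Let $0<\gamma<\gamma_m$ and $\varepsilon>0$, and take $\lambda$ as above. For almost every $t$ there are measures $\nu_{t,n}$ on $\T$, depending measurably on $t$, which increase to normalised Lebesgue measure as $n\to\infty$ and satisfy
\[
\nu_{t,n}\big\{y:\ |y-x|\le h_j,\ |Z(y,t)-z|\le h_k^{1/2}\big\}\lesssim h_j\Big(\frac{h_k}{h_j}\Big)^{\gamma}h_k^{-2\varepsilon}
\]
for all $x\in\T$, $z\in\R^m$ and $k\ge j\ge n$.
\end{prop}
\begin{proof}
Let $\mathcal E_n$ be the event that, for all $k\ge j\ge n$,
\[
|g_j|\le R_j,\quad|s_j|\le R_j,\quad|V_j|\le j^{1/3},\quad\exp\sum_{i=j}^{k-1}S_i\ge\Big(\frac{h_j}{h_k}\Big)^\gamma h_k^{\varepsilon}.
\]
These events increase with $n$. Their union has probability one, by Proposition~\ref{growth}, the bound $\|V_j\|_4\lesssim1$ and the Borel--Cantelli lemma. They depend only on $T$ and on the variables $X_0,g_0,g_1,\dots$, which are independent of $T$. Define
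\[
\nu_{t,n}(E)=\Prob\big(\{X\in E\}\cap\mathcal E_n\ \big|\ T=t\big).
\]
For almost every $t$, these measures increase to the law of $X$, which is uniform.

Suppose that $\mathcal E_n$ occurs, that $|X-x|\le h_j$, and that $|Z(X,T)-z|\le h_k^{1/2}$. Then $|X_j-x|\le(1+R_j)h_j$. For $j\le i<k$,
\[
|S_i(z)-S_i|\le2R_i\,\big|\psi_i(z)-\psi_i(Z(X,T))\big|\le2\theta R_i\,i^{1/3}\lambda^{(k-i)/2}.
\]
These errors add up to $O(k^{1/3}R_k)$, so
\[
\exp\sum_{i=j}^{k-1}S_i(z)\ge\Big(\frac{h_j}{h_k}\Big)^\gamma h_k^\varepsilon\exp\big(-Ck^{1/3}R_k\big).
\]
Now apply Markov's inequality to \eqref{fair}, and recall that $X_j$ is uniform and independent of $T$. The measure to be estimated is at most
\[
CR_jh_j\Big(\frac{h_k}{h_j}\Big)^\gamma h_k^{-\varepsilon}\exp\big(Ck^{1/3}R_k\big).
\]
Since $R_j\exp(Ck^{1/3}R_k)\lesssim h_k^{-\varepsilon}$, the proof is complete.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{thmZ}]
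Proposition~\ref{upper} gives continuity and the upper bound. For the lower bound, fix $0<\gamma<\min\{\gamma_m,\frac12\}$, a small $\varepsilon>0$ and a ball $\mathcal B\subset\R^m$. Let $t$ be such that Propositions~\ref{upper} and~\ref{frostman} apply, and write $\nu=\nu_{t,n}$. For $j\ge n$ put $\delta=h_j$ and
\[
\mathfrak m_j(c,x)=\nu\big\{y:\ |y-x|\le\delta,\ |F_c(y)-F_c(x)|\le\delta\big\}.
\]

For fixed $x$ and $y$, let $d=|Z(y,t)-Z(x,t)|$. The parameters $c\in\mathcal B$ with $|F_c(y)-F_c(x)|\le\delta$ form a slab of volume $O(\min\{1,\delta/d\})$. We split the points $y$ into the ranges
\[
d>\delta^{1/2},\qquad h_{k+1}^{1/2}<d\le h_k^{1/2}\ \ (j\le k<2j),\qquad d\le h_{2j}^{1/2}=\delta .
\]
In the first range we use that $\nu$ is dominated by Lebesgue measure. In the others we use Proposition~\ref{frostman} with $z=Z(x,t)$. This gives
\[
\int_{\mathcal B}\mathfrak m_j(c,x)\,\rd c\lesssim\delta^{3/2}+\sum_{k=j}^{2j}\frac{\delta}{h_k^{1/2}}\;\delta\Big(\frac{h_k}\delta\Big)^\gamma h_k^{-2\varepsilon}\lesssim\delta^{1+\gamma-4\varepsilon},
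\]
because for $\gamma<\frac12$ the geometric sum is dominated by its last term.

It follows that $\sum_jh_j^{-(1+\gamma-5\varepsilon)}\mathfrak m_j(c,x)<\infty$ for almost every $(c,x)$. This series is jointly measurable in $(c,x,t)$. Hence, for almost every $(c,t)$, it converges for every $n$ and almost every $x$.

Fix such a pair $(c,t)$ and an interval $I$, and choose $n$ with $\nu_{t,n}(I)>0$. Lift $\nu_{t,n}$ to the graph of $F_c$. At almost every point, the lifted measure gives mass $O(r^{1+\gamma-5\varepsilon})$ to the ball of radius $r$. By the mass distribution principle,
\[
\dimH\Gamma_I(F_c)\ge1+\gamma-5\varepsilon .
\]
To finish, let $\gamma\to\min\{\gamma_m,\frac12\}$, $\varepsilon\to0$ and $\mathcal B\uparrow\R^m$ along sequences.
\end{proof}

\section{Proof of Theorems~\ref{thmA} and \ref{thmK}}\label{sec4}

In both theorems, part (a) follows from part (b). Indeed, take background zero, $m=1$ and $f_1$ equal to the given datum. For the linear problems, multiplication by $c\ne0$ does not change the dimension of a graph. For \eqref{K}, we will reduce both parts to the linear case.

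\begin{proof}[Proof of Theorem~\ref{thmA}]
We split the proof into two steps.

\underline{Step 1}: reduction to a Fourier series. Put $\varrho=\re^{2\pi i/3}$ and $\kappa_n=(2n-\frac13)\pi$. We use the following facts from \cite[Section~3]{BFPS}. The spatial operator of \eqref{A} is self-adjoint. Its eigenvalues are $\pm k_n^3$, where $k_n=\kappa_n+O(\re^{-\sqrt3\pi n})$. An orthogonal basis of eigenfunctions consists of
\[
\phi_n(x)=\sum_{r=0}^2\big(\re^{i\varrho^{r+2}k_n}-\re^{i\varrho^{r+1}k_n}\big)\re^{i\varrho^rk_nx},\qquad n\ge1,
\]
and their complex conjugates.

Divide $\phi_n$ by the coefficient of its $r=0$ term, which has modulus comparable to $\re^{\sqrt3k_n/2}$. The resulting eigenfunction satisfies
\begin{equation}\label{eig}
\Phi_n(x)=\re^{i\kappa_nx}-\re^{i\varrho\kappa_nx}-\re^{i\kappa_n}\re^{i\varrho^2\kappa_n(x-1)}+O(\re^{-cn})\quad\text{in }C^1[0,1].
\end{equation}
The second and third terms have moduli $\re^{-\sqrt3\kappa_nx/2}$ and $\re^{-\sqrt3\kappa_n(1-x)/2}$. In particular, $\int_0^1|\Phi_n|^2=1+O(1/n)$. The solution with real datum $f$ is
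\[
2\Re\sum_{n\ge1}b_n(f)\,\re^{ik_n^3t}\,\Phi_n(x),\qquad b_n(f)=\frac{\int_0^1f\,\overline{\Phi_n}}{\int_0^1|\Phi_n|^2}.
\]
By \eqref{eig}, for every $t$ and every $I\subset(0,1)$ it differs from
\begin{equation}\label{model}
2\Re\sum_{n\ge1}b_n(f)\,\re^{i(\kappa_nx+\kappa_n^3t)}
\end{equation}
by a function in $C^1(I)$. By Lemma~\ref{holder}, it suffices to study \eqref{model}. In the variables $x'=\pi x/3$ and $t'=(\pi/3)^3t$, this is a series in the $e_n$ with $\omega(n)=n^3$. Its coefficient at frequency $6n-1$ is $b_n(f)$, and it has no other positive frequencies.

\underline{Step 2}: the coefficients. Let $f\in\BV([0,1])$. Integrate by parts against each of the three exponentials in \eqref{eig}. For the two decaying ones, the integrals against $\rd f$ over $(0,1)$ tend to zero by dominated convergence. Using $\re^{-i\kappa_n}=-\varrho^2$, we find
\[
i\kappa_nb_n(f)=\beta(f)+\int_{(0,1)}\re^{-i\kappa_ny}\,\rd f(y)+o(1),
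\]
where
\[
\beta(f)=(1-\varrho)f(0^+)+(\varrho^2-\varrho)f(1^-).
\]
Thus $b_n(f)=O(1/n)$. The main term is the $n$-th Fourier coefficient of the measure $\beta(f)\delta_0+\re^{i\pi y/3}\mathbf 1_{(0,1)}\,\rd f$ on $\R/\Z$.

Let $Z$ be the vector of the series \eqref{model} for $f_1,\dots,f_m$, and let $Z_0$ be the series for $u_0$. By Wiener's lemma \eqref{wiener}, the limit \eqref{cesaro} exists. For $c\in\R^m$ and $f=\sum c_if_i$, the number $c\cdot Mc$ is a fixed positive multiple of
\[
|\beta(f)|^2+\sum_{0<y<1}|Jf(y)|^2 .
\]
The numbers $1-\varrho$ and $\varrho^2-\varrho$ are linearly independent over $\R$. So this expression vanishes only if $Jf\equiv0$ on $[0,1]$, which forces $c=0$. Hence $\Re M$ is positive definite, and Theorem~\ref{thmZ} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmK}]
Consider \eqref{L} first. The mean of the datum only translates the graph vertically. For $f\in\BV(\T)$ and $n\ne0$,
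\[
2\pi in\widehat f(n)=\int_\T\re^{-iny}\,\rd f(y).
\]
Take $a_n=(\widehat{f_1}(n),\dots,\widehat{f_m}(n))$. By \eqref{wiener}, the limit \eqref{cesaro} is $(2\pi)^{-2}$ times the Gram matrix of $Jf_1,\dots,Jf_m$, which is positive definite. Theorem~\ref{thmZ} gives (b), and (a) follows.

Now consider \eqref{K}, with a datum $v_0+\mu$ of bounded variation, where $\mu$ is constant and $v_0$ has mean zero. The solution is $\mu+v(x-2\mu t,t)$, where $v$ solves \eqref{K} with datum $v_0$. We use the smoothing theorem of Erdo\u{g}an and Tzirakis \cite[Theorem~1.1]{ET}. For $s\geq0$ it states that, if $v_0\in H^s$ and $\|v(t)\|_{H^s}$ grows at most polynomially, then
\[
v(t)-\re^{-t\partial_x^3}v_0\in H^{s_1}(\T)\qquad\text{for all }t\text{ and all }s_1<s+1,
\]
with polynomially growing norm.

The hypothesis holds for $s=0$ by conservation of the $L^2$ norm. Since $v_0\in H^s$ for all $s<\frac12$, the conclusion for $s=0$ then gives the hypothesis for all $s<\frac12$. So the difference lies in $H^{s_1}$ for every $s_1<\frac32$, and is H\"older continuous of every order less than $1$. By Lemma~\ref{holder}, the graph of $v(t)$ over any interval has the same dimensions as that of $\re^{-t\partial_x^3}v_0$. This holds for every datum and every $t$, so both parts follow from the linear case $\omega(n)=n^3$.
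\end{proof}

\section{Towards fractalisation for every initial profile}\label{sec5}

The results suggest the following counterpart to the revival properties defined in \cite{BFPS}.

\begin{definition}[The full fractalisation property]
A datum has the {\em full fractalisation property} for a boundary value problem if, at almost every time, the graph of the solution over every interval has Hausdorff dimension $3/2$.
\end{definition}

For \eqref{A}, \eqref{K} and \eqref{L}, the position is as follows.
\begin{itemize}
\item {\em Proved.} Almost every step function with five or more prescribed jump positions has the property. For \eqref{A}, the two endpoints count among the five. Moreover, every datum of bounded variation acquires the property after adding almost any such step function.
\item {\em Partially proved.} With one, two or three free parameters, the lower bounds are $1.244$, $1.388$ and $1.484$. The first holds for every datum with a jump.
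\item {\em Open.} We expect that every datum of bounded variation with a jump has the property, but we have not proved this.
\end{itemize}

The restriction to four parameters enters only through the inequality $\gamma_m\geq\frac12$. If Proposition~\ref{frostman} could be proved for $m=1$ and every $\gamma<\frac12$, the rest of the argument would settle the last item unchanged.

\appendix

\section{Notation and standard facts}\label{apa}

We write $\dimH$ for Hausdorff dimension and $\dimB$ for upper box dimension. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on $\omega$, the series and the fixed parameters $\lambda,\theta,\varepsilon,\mathcal B$, but not on $j$ or $k$. Functions are identified with their continuous representatives when these exist.

\subsubsection*{Morrey's inequality}
For $\frac14<s<1$ and any interval $I$,
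\begin{equation}\label{morrey}
(\osc_If)^4\lesssim|I|^{4s-1}\int_I\int_I\frac{|f(x)-f(y)|^4}{|x-y|^{1+4s}}\,\rd x\,\rd y,
\end{equation}
and $f$ is continuous on $I$ when the right side is finite.

\subsubsection*{Wiener's lemma}
For finite complex measures $\mu,\mu'$ on $\T$, with $\widehat\mu(n)=\int\re^{-iny}\,\rd\mu(y)$,
\begin{equation}\label{wiener}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\widehat\mu(n)\overline{\widehat{\mu'}(n)}=\sum_y\mu(\{y\})\overline{\mu'(\{y\})}.
\end{equation}
The same holds on $\R/\Z$ after rescaling.

\subsubsection*{Dimensions of graphs}
We use the mass distribution principle in the following form \cite[Proposition~4.9]{Fa}. If $\mu$ is a finite measure on $\R^2$, $\mu(E)>0$, and $\limsup_{r\to0}r^{-s}\mu(B(z,r))<\infty$ for $\mu$-almost every $z\in E$, then $\dimH E\ge s$.

\begin{lemma}\label{holder}
Let $f$ be continuous on $I$, and let $r$ be H\"older continuous on $I$ of every order less than $1$. Then $\Gamma_I(f)$ and $\Gamma_I(f+r)$ have the same Hausdorff dimension and the same upper box dimension.
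\end{lemma}
\begin{proof}
The maps $(x,y)\mapsto(x,y\pm r(x))$ exchange the two graphs, and they are H\"older of every order $\beta<1$ on bounded sets. Such a map multiplies either dimension by at most $1/\beta$.
\end{proof}

\section{The limiting moments}\label{apb}

For vector-valued series, let $[f,\tilde f]$ be the matrix of brackets of their components. Put
\[
B_j(s)=[V_j,U_j(s)],\qquad C_j=[V_j,V_j],\qquad C_j'(s)=[U_j(s),U_j(s)].
\]
In Proposition~\ref{wick}, the bracket expression for $V_j\cdot U_j(s)$ is $\tr B_j(s)$. The one for its square is
\[
Q_j(s)=(\tr B_j(s))^2+\tr\big(B_j(s)^2\big)+\tr\big(C_jC_j'(s)\big).
\]

\begin{lemma}\label{gauss}
Under \eqref{normal},
\[
\lim_{j\to\infty}\int s\,\tr B_j(s)\,\varphi(s)\,\rd s=\frac m{2\sqrt\pi},\qquad\lim_{j\to\infty}\int Q_j(s)\varphi(s)\,\rd s\le\frac m{2\pi}+\frac{m(m+1)}{12}.
\]
\end{lemma}
\begin{proof}
With $h=h_j$, the coefficients of $V_j$ and $U_j(s)$ are $h^{-1/2}p(nh)a_n$ and $h^{-1/2}q_s(nh)a_n$, where
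\[
p(\xi)=i\xi\re^{-\xi^2/2},\qquad q_s(\xi)=\re^{i\xi s}-\re^{-\xi^2/2}.
\]
For $p_1,p_2\in\{p,q_s\}$, the function $p_1\overline{p_2}/\xi^2$ is continuous and $O((1+\xi^2)^{-1})$. Approximating it by step functions and using \eqref{cesaro} and \eqref{normal}, we get
\[
\frac1h\sum_{n\ne0}p_1(nh)\overline{p_2(nh)}\,a_na_n^*\longrightarrow\frac1{2\pi}\int_\R\frac{p_1(\xi)\overline{p_2(\xi)}}{\xi^2}\,\big(\mathrm{Id}+i\,\Xi\operatorname{sgn}\xi\big)\,\rd\xi .
\]
Since $|p|^2$ and $|q_s|^2$ are even, it follows that
\[
C_j\to\frac{\mathrm{Id}}{2\sqrt\pi},\qquad C_j'(s)\to v(s)\,\mathrm{Id},\qquad B_j(s)\to b(s)\,\mathrm{Id}+\tilde b(s)\,\Xi .
\]
Here $\tilde b(s)$ is real, and
\[
v(s)=\frac1{2\pi}\int_\R\frac{|q_s(\xi)|^2}{\xi^2}\,\rd\xi,\qquad b(s)=\frac1{2\pi}\int_\R\re^{-\xi^2/2}\,\frac{\sin\xi s}\xi\,\rd\xi=\int_0^s\varphi .
\]
As $\Xi$ is real and antisymmetric, $\tr\Xi=0$ and $\tr\Xi^2\le0$. Therefore
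\[
\tr B_j(s)\to m\,b(s),\qquad\lim_{j\to\infty}Q_j(s)\le m(m+1)\,b(s)^2+\frac{m\,v(s)}{2\sqrt\pi}.
\]

All these quantities are $O((1+|s|)^2)$ uniformly in $j$, so we may integrate against $\varphi$. Integration by parts gives $\int sb\varphi=\int\varphi^2=1/(2\sqrt\pi)$. The function $b$ maps the Gaussian law to the uniform law on $[-\frac12,\frac12]$, so $\int b^2\varphi=\frac1{12}$. Finally,
\[
\int v\varphi=\frac1{2\pi}\int_\R\frac{1-\re^{-\xi^2}}{\xi^2}\,\rd\xi=\frac1{\sqrt\pi}.
\]
Substituting these three values proves the lemma.
\end{proof}

\end{document}
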